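\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\norm}[1]{\lVert #1\rVert^2}

\begin{document}

\title{The discriminant of a rational surface singularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the versal simultaneous resolution of a complex rational double point, the singular fibers lie over the root hyperplanes. We establish the corresponding statement for an arbitrary rational surface singularity, over an algebraically closed field of any characteristic. The irreducible components of the discriminant are in bijection with the positive exceptional cycles $D$ of arithmetic genus zero. The component belonging to $D$ is a normal complete intersection of codimension $-D^2-1$. Its singular locus has codimension at least three in it, and this bound is attained.
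\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

When the minimal resolution of a rational surface singularity is deformed, its exceptional curves may persist, merge or disappear. The parameters for which some complete curve remains form the \emph{discriminant}. For a complex rational double point, the work of Brieskorn and Tyurina identifies the parameter space with a Cartan subalgebra and the discriminant with the union of the root hyperplanes \cite{Bri71,Tyu70}. In particular, there is one irreducible component for each positive root. Artin constructed a smooth parameter space $R$ for every rational singularity \cite{Art74}, so one may ask for a description of the discriminant $\Delta\subseteq R$ in general.

\begin{ques}\label{ques}
What are the irreducible components of $\Delta$? Can they be read off from the resolution graph?
\end{ques}

The study of $\Delta$ was taken up by Wahl \cite{Wah79}. Following him, we call a non-zero effective exceptional cycle $D$ a \emph{positive root} if $\chi(\OO_D)=1$. Each positive root determines a closed subscheme $R_D\subseteq R$, over which $D$ extends to a flat family of divisors. Wahl showed that these subschemes cover $\Delta$. He also answered Question~\ref{ques} in characteristic zero when the fundamental cycle is \emph{almost reduced}, meaning that it has coefficient one on every curve other than the $(-2)$-curves. In that case the $R_D$ are smooth. Laufer constructed deformations with prescribed exceptional curves under a similar hypothesis \cite{Lau79}. Without this hypothesis, Karras proved over $\mathbb{C}$ that the fundamental cycle can be deformed to a smooth curve \cite{Kar83}.

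A smoothing of $D$ gives information about just one component of $R_D$. In general $R_D$ is singular, and one must still rule out further components, possibly of excess dimension, along which $D$ stays non-reduced. To our knowledge this has not been done beyond the almost reduced case. We do it here, with no hypothesis on the graph or on the characteristic.

\begin{thm}\label{thm:main}
Let $(R,0)$ be the base of a versal simultaneous resolution of a rational surface singularity over an algebraically closed field. The following hold for the germs at $0$.
\begin{enumerate}[(i)]
\item\label{it:ci} For each positive root $D$, the scheme $R_D$ is a complete intersection of codimension $-D^2-1$ in $R$. It is normal and irreducible, and its singular locus has codimension at least three in $R_D$.
\item\label{it:general} The resolution over a general point of $R_D$ contains exactly one complete curve. This is a smooth rational curve of self-intersection $D^2$, and it is the deformation of $D$.
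\item\label{it:components} The assignment $D\mapsto R_D$ is a bijection from the positive roots to the irreducible components of $\Delta$.
\end{enumerate}
\end{thm}

Hence the number of components of $\Delta$ and their codimensions depend only on the graph. The singularity in \eqref{it:general} is the cone over the rational normal curve of degree $-D^2$. Taking $D$ to be the fundamental cycle shows that, in every characteristic, a rational singularity deforms to the cone of the same multiplicity. Over $\mathbb{C}$ this is the theorem of Karras, and we claim no novelty for the existence of smoothings in that setting. Example~\ref{eg:sharp} shows that the bound on the singular locus in \eqref{it:ci} cannot be improved.

Theorem~\ref{thm:main} rests on a numerical statement. For a positive cycle $D$ on the minimal resolution, put
\[
w(D)=\sum_{E}(-E^2-1),
\]
where $E$ runs over the irreducible components of $D$, each counted once.

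\begin{prop}\label{prop:bound}
Let $D$ be a positive root with $m$ distinct irreducible components.
\begin{enumerate}[(i)]
\item If $D$ is reduced, then $-D^2=w(D)-m+2$.
\item If $D$ is not reduced, then $-D^2\leq w(D)-2$.
\end{enumerate}
\end{prop}

The two results are linked by a dimension count. Keeping the divisor $D$ imposes at most $-D^2-1$ conditions on a deformation, whereas keeping each of its components imposes exactly $w(D)$ conditions. The difficulty in comparing these numbers is that $-D^2$ depends on the coefficients of $D$, which can be large, while $w(D)$ ignores them. We get around this by using only the parities of the coefficients. A positive root is, up to sign, the unique shortest vector in its class modulo two. Its length is therefore bounded by that of any other vector in the class, and we construct a suitable one with coefficients $0$, $1$ and $2$.

Section~\ref{sec:lattices} develops the lattice theory. Section~\ref{sec:resolutions} collects the deformation theory that we use, and Section~\ref{sec:count} contains the dimension count. Theorem~\ref{thm:main} and Proposition~\ref{prop:bound} are deduced in Section~\ref{sec:proofs}.

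\section{Rational graphs and their lattices}\label{sec:lattices}

Let $E_1,\dots,E_n$ be the exceptional curves on the minimal resolution of a rational surface singularity. They are smooth rational curves meeting transversally, their dual graph is a tree, and $b_i=-E_i^2\geq2$. We equip $\Lambda=\bigoplus_i\Z E_i$ with the positive definite form $\norm{x}=-x^2$. Explicitly,
\begin{equation}\label{eq:form}
\norm{x}=\sum_i b_ix_i^2-2\sum_{\{i,j\}}x_ix_j\qquad\text{for }x=\sum_i x_iE_i,
\end{equation}
where the second sum is over the edges of the tree.

For a set $A$ of vertices we write $E_A=\sum_{i\in A}E_i$. If $A$ is non-empty and connected, then it spans $|A|-1$ edges, so
\begin{equation}\label{eq:connected}
\norm{E_A}=2+\sum_{i\in A}(b_i-2).
\end{equation}

\subsection{Artin's inequality}
For a positive cycle $D=\sum_i n_iE_i$, adjunction gives
\[
2\chi(\OO_D)=\norm{D}-\sum_i n_i(b_i-2).
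\]
Artin showed that a singularity is rational if and only if $\chi(\OO_D)\geq1$ for every positive cycle $D$, and that this holds if and only if the fundamental cycle has $\chi=1$ \cite{Art66}. A positive cycle $D$ is a positive root exactly when
\begin{equation}\label{eq:root}
\norm{D}=2+\sum_i n_i(b_i-2).
\end{equation}
Since the form is definite, there are finitely many positive roots. Since $\chi$ is additive on disjoint unions, each of them has connected support.

We need a version of Artin's inequality for vectors with coefficients of both signs. Issa and McCoy proved it in this form for quasi-alternating star-shaped plumbings, and used it to show that their vertices are irreducible lattice vectors \cite[Section~3.2]{IM18}. We will use it in the same way, for all positive roots.

\begin{lemma}\label{lem:artin}
Every non-zero $x=\sum_ix_iE_i\in\Lambda$ satisfies
\[
\norm{x}\geq2+\sum_i|x_i|(b_i-2).
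\]
\end{lemma}
\begin{proof}
By \eqref{eq:form}, replacing each $x_i$ by $|x_i|$ does not increase $\norm{x}$. The resulting cycle is positive, so it has $\chi\geq1$.
\end{proof}

\begin{lemma}\label{lem:voronoi}
Let $D$ be a positive root. If $y\in D+2\Lambda$ and $y\neq\pm D$, then $\norm{y}\geq\norm{D}+4$.
\end{lemma}
\begin{proof}
Write $D=\sum_in_iE_i$. The vectors $u=(D+y)/2$ and $v=(D-y)/2$ are non-zero elements of $\Lambda$, and $|u_i|+|v_i|\geq n_i$ for each $i$. The parallelogram law, Lemma~\ref{lem:artin} and \eqref{eq:root} give
\[
\norm{D}+\norm{y}=2\norm{u}+2\norm{v}\geq8+2\sum_in_i(b_i-2)=2\norm{D}+4.\qedhere
\]
\end{proof}

In the terminology of \cite{CS92}, Lemma~\ref{lem:voronoi} says that positive roots are strict Voronoi vectors of $\Lambda$.

\subsection{Short vectors with prescribed parities}
Next we construct the vector with which $D$ will be compared.

\begin{lemma}\label{lem:short}
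Let $D$ be a positive root. There is a cycle $y\in D+2\Lambda$ with all coefficients in $\{0,1,2\}$ such that $\norm{y}\leq w(D)+1$, and such that $\norm{y}\leq w(D)-2$ if some coefficient of $y$ equals $2$.
\end{lemma}
\begin{proof}
Let $S$ be the subtree supporting $D$, and let $A\subseteq S$ be the set of vertices at which $D$ has odd coefficient. Let $a$ be the number of connected components of $A$, and let $B_1,\dots,B_e$ be the connected components of $S\setminus A$. Put $q_j=\norm{E_{B_j}}$, and let $d_j$ be the number of edges from $B_j$ to $A$.

Collapsing each component of $A$ and each $B_j$ to a point turns $S$ into a tree with $a+e$ vertices and $\sum_jd_j$ edges. Therefore
\begin{equation}\label{eq:tree}
a=1+\sum_{j=1}^e(d_j-1).
\end{equation}
Using \eqref{eq:connected} and the bound $|S|\geq a+e$, we obtain
\begin{align*}
\norm{E_A}&=2a+\sum_{i\in A}(b_i-2),\\
w(D)&=|S|+\sum_{i\in A}(b_i-2)+\sum_{j=1}^e(q_j-2)\geq a+\sum_{i\in A}(b_i-2)+\sum_{j=1}^e(q_j-1).
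\end{align*}
Subtracting and substituting \eqref{eq:tree} yields
\begin{equation}\label{eq:odd}
\norm{E_A}\leq w(D)+1+\sum_{j=1}^e(d_j-q_j).
\end{equation}

Now let $J=\{j: d_j>q_j\}$ and set
\[
y=E_A+2\sum_{j\in J}E_{B_j}.
\]
This cycle is congruent to $D$ modulo $2\Lambda$. No edge joins two different $B_j$, so
\[
\norm{y}=\norm{E_A}-4\sum_{j\in J}(d_j-q_j).
\]
Combining this with \eqref{eq:odd}, and discarding the non-positive terms with $j\notin J$, gives
\[
\norm{y}\leq w(D)+1-3\sum_{j\in J}(d_j-q_j)\leq w(D)+1-3|J|.
\]
The coefficient $2$ occurs in $y$ precisely when $J$ is non-empty, so both bounds follow.
\end{proof}

\section{Simultaneous resolutions}\label{sec:resolutions}

We work over an algebraically closed field. Points are closed unless we say otherwise, and germs are taken in the \'etale topology. The material in this section is standard; compare \cite{Wah79}.

\subsection{Versal families}

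\begin{mydef}\label{def:versal}
A \emph{versal simultaneous resolution} of a rational surface singularity consists of a smooth variety $R$, a point $0\in R$ and morphisms of finite type
\[
\XX\xrightarrow{\ \pi\ }\VV\longrightarrow R
\]
with the following properties.
\begin{enumerate}[(a)]
\item The morphism $\VV\to R$ is flat and affine, and its non-smooth locus is finite over $R$. Its geometric fibers are normal surfaces with at most rational singularities. The fiber $V_0$ has the given singularity as its only singular point.
\item The morphism $\XX\to R$ is smooth. The morphism $\pi$ is proper and restricts to the minimal resolution $X_t\to V_t$ on every geometric fiber.
\item The Kodaira--Spencer map $T_0R\to H^1(X_0,\Theta_{X_0})$ is surjective, where $\Theta$ denotes the tangent sheaf.
\end{enumerate}
The \emph{discriminant} $\Delta\subseteq R$ is the closed set of points $t$ for which $V_t$ is singular.
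\end{mydef}

Every rational surface singularity has such a family, by Artin's construction \cite{Art74}.\footnote{Artin constructs $\XX$ as an algebraic space. The Hilbert scheme below is then a separated algebraic space locally of finite type \cite{Art69}. This has no effect on the arguments.} We fix one, and freely replace $R$ by \'etale neighborhoods of $0$.

Since $V_t$ is affine, the complete curves in $X_t$ are exactly the exceptional ones. Since, in addition, the fibers of $\pi$ have dimension at most one, $H^2(X_t,\mathcal{F})=0$ for every coherent sheaf $\mathcal{F}$.

\begin{lemma}\label{lem:open}
After shrinking $R$, the Kodaira--Spencer map $T_tR\to H^1(X_t,\Theta_{X_t})$ is surjective for every $t\in R$.
\end{lemma}
\begin{proof}
Let $\mathcal{T}$ be the first higher direct image of $\Theta_{\XX/R}$ on $R$. It is coherent, because $R^1\pi_*\Theta_{\XX/R}$ is supported on the non-smooth locus of $\VV\to R$, which is finite over $R$. Second direct images vanish, so the first direct image is a right exact functor. Hence the fiber of $\mathcal{T}$ at $t$ is $H^1(X_t,\Theta_{X_t})$. By Nakayama's lemma, the Kodaira--Spencer homomorphism $\Theta_R\to\mathcal{T}$ is surjective near $0$.
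\end{proof}

\subsection{Lifting divisors}\label{sec:lifting}
Let $t\in R$ and let $F$ be a positive exceptional cycle on $X_t$. Differentiating local equations of $F$ defines a map $\Theta_{X_t}\to\OO_F(F)$. Together with the Kodaira--Spencer map, it induces
\[
\kappa_F\colon T_tR\to H^1(\OO_F(F)).
\]
We use the following two facts about the relative Hilbert scheme $\Hilb(\XX/R)$; see \cite[Section~I.2]{Kol96} and \cite[Chapter~3]{Ser06}.
\begin{itemize}
\item Its completed local ring at $[F]$ is the quotient of a power series ring in $h^0(\OO_F(F))$ variables over $\widehat{\OO}_{R,t}$ by an ideal generated by $h^1(\OO_F(F))$ elements.
\item The obstruction to extending $F$ to first order in a direction $u\in T_tR$ is $\kappa_F(u)$.
\end{itemize}

\begin{lemma}\label{lem:hilb}
The germ of $\Hilb(\XX/R)$ at $[F]$ maps isomorphically onto a closed subgerm $R_F\subseteq(R,t)$. This subgerm is defined by $-F^2-\chi(\OO_F)$ equations, and its tangent space is $\ker\kappa_F$.
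\end{lemma}
\begin{proof}
Consider the sequence
\[
0\to\OO_{X_t}\to\OO_{X_t}(F)\to\OO_F(F)\to0.
\]
Normality of $V_t$ shows that the first map is bijective on global sections. Rationality gives $H^1(\OO_{X_t})=0$. Hence $H^0(\OO_F(F))=0$, and Riemann--Roch gives
\[
h^1(\OO_F(F))=-F^2-\chi(\OO_F).
\]
The lemma now follows from the two facts above.
\end{proof}

For a positive root $D$ on $X_0$, this defines the germ $R_D$ of Theorem~\ref{thm:main}. There are finitely many positive roots. After shrinking $R$, we may therefore assume that each $R_D$ is a connected open subspace of $\Hilb(\XX/R)$ which embeds in $R$ as a closed subscheme, and that it carries a flat proper family of divisors $D_t\subseteq X_t$.

Euler characteristics are constant in this family, so
\begin{equation}\label{eq:constant}
\chi(\OO_{D_t})=1\quad\text{and}\quad D_t^2=D^2\qquad\text{for all }t\in R_D.
\end{equation}
In particular, $D_t$ has connected support and is a positive root for one of the singular points of $V_t$. The germ of $R_D$ at $t$ is $R_{D_t}$.

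\section{Analysis of the strata}\label{sec:count}

We first treat reduced configurations of curves, for which first-order information is enough.

\begin{lemma}\label{lem:reduced}
Let $C_1,\dots,C_m$ be distinct irreducible complete curves in $X_t$.
\begin{enumerate}[(i)]
\item\label{it:sum} The germ $R_F$ is smooth for $F=C_1+\dots+C_m$.
\item\label{it:each} The germ $R_{C_1}\cap\dots\cap R_{C_m}$ is smooth of codimension $\sum_j(-C_j^2-1)$ in $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\mathcal{N}$ be either $\OO_F(F)$ or $\bigoplus_j\OO_{C_j}(C_j)$. The natural map $\Theta_{X_t}\to\mathcal{N}$ is surjective away from the finitely many points at which two of the curves meet. Thus its cokernel has no $H^1$. Its kernel, like every coherent sheaf on $X_t$, has no $H^2$. It follows that $H^1(\Theta_{X_t})\to H^1(\mathcal{N})$ is surjective. By Lemma~\ref{lem:open}, so is $T_tR\to H^1(\mathcal{N})$.

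By Lemma~\ref{lem:hilb}, the germ in question is therefore defined by $h^1(\mathcal{N})$ equations and has a tangent space of codimension $h^1(\mathcal{N})$. Hence it is smooth of that codimension. For \eqref{it:each}, note that $C_j\cong\PP^1$ gives $h^1(\OO_{C_j}(C_j))=-C_j^2-1$.
\end{proof}

For $t\in R$, set
\[
w(t)=\sum_C(-C^2-1),
\]
where $C$ runs over all irreducible complete curves in $X_t$. Every term is positive, since the resolution is minimal.

\begin{lemma}\label{lem:strata}
If $Z\subseteq R$ is closed and irreducible, then $w(t)\leq\codim_RZ$ for general $t\in Z$.
\end{lemma}
\begin{proof}
The exceptional curves on the geometric generic fiber over $Z$ are finitely many copies of $\PP^1$. They are defined over a finite extension of the function field of $Z$. Spreading out, we obtain a variety $Z'$, a dominant quasi-finite morphism $Z'\to Z$, and smooth proper families of curves
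\[
\mathcal{C}_1,\dots,\mathcal{C}_m\subseteq\XX\times_RZ'.
\]
After shrinking $Z'$, their fibers over each point are distinct and account for all the exceptional curves over that point.

Let $z\in Z'$ have image $t$, and let $C_j\subseteq X_t$ be the fiber of $\mathcal{C}_j$ at $z$. By the universal property of the Hilbert scheme, the map of germs $(Z',z)\to(R,t)$ factors through every $R_{C_j}$. It is quasi-finite, so Lemma~\ref{lem:reduced}\eqref{it:each} gives
\[
\dim Z=\dim Z'\leq\dim R-w(t).
\]
The image of $Z'$ contains a dense open subset of $Z$, which proves the lemma.
\end{proof}

\begin{remark}
The morphism $Z'\to Z$ may be inseparable. We used only that it preserves dimension, which is why the characteristic plays no role.
\end{remark}

The next lemma is due to Wahl \cite{Wah79}. We include the short argument.

\begin{lemma}\label{lem:cover}
Near $0$, the set $\Delta$ is the union of the $R_D$ over all positive roots $D$.
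\end{lemma}
\begin{proof}
If $t\in R_D$, then $X_t$ contains a complete curve, so $t\in\Delta$.

Conversely, suppose that some component of $\Delta$ through $0$ is not contained in $\bigcup_DR_D$. Then there is a smooth pointed curve $(T,o)$ and a morphism $(T,o)\to(\Delta,0)$ sending the generic point outside $\bigcup_DR_D$. After a finite base change, the generic fiber of $\XX\times_RT\to T$ contains an exceptional curve isomorphic to $\PP^1$.

Let $\mathcal{C}$ be the closure of this curve. It is a Cartier divisor, because $\XX\times_RT$ is smooth. It is flat over the smooth curve $T$. It is also proper over $T$, because it lies over the non-smooth locus of $\VV\to R$. Its fiber at $o$ is therefore a positive cycle $D$ with $\chi(\OO_D)=1$. The classifying morphism $T\to\Hilb(\XX/R)$ takes a neighborhood of $o$ into $R_D$, contrary to the choice of $T$.
\end{proof}

\section{Proofs of Theorem~\ref{thm:main} and Proposition~\ref{prop:bound}}\label{sec:proofs}

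We begin with the numerical statement.

\begin{proof}[Proof of Proposition~\ref{prop:bound}]
If $D$ is reduced, the formula is \eqref{eq:connected}. Suppose that $D$ is not reduced, and let $y$ be the cycle provided by Lemma~\ref{lem:short}. If $y=D$, then some coefficient of $y$ equals $2$, so $\norm{D}\leq w(D)-2$. Otherwise $y\neq\pm D$, since $y$ has no negative coefficient. In that case Lemma~\ref{lem:voronoi} gives
\[
\norm{D}\leq\norm{y}-4\leq w(D)-3.\qedhere
\]
\end{proof}

Proposition~\ref{prop:bound} holds for every rational singularity, so we can apply it on all the fibers of our family.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a positive root $D$ and put $c=-D^2-1$. Let $Z\subseteq R_D$ be closed and irreducible, and let $t$ be a general point of $Z$. By Lemma~\ref{lem:strata}, Proposition~\ref{prop:bound} and \eqref{eq:constant},
\begin{equation}\label{eq:main}
\codim_RZ\geq w(t)\geq w(D_t)\geq
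\begin{cases}
c+m-1&\text{if $D_t$ is reduced with $m$ components,}\\
c+3&\text{if $D_t$ is not reduced.}
\end{cases}
\end{equation}

\emph{Proof of \eqref{it:ci}.} By \eqref{eq:main}, every component of $R_D$ has codimension at least $c$. By Lemma~\ref{lem:hilb}, $R_D$ is locally defined by $c$ equations. Hence it is a local complete intersection of pure codimension $c$, and in particular it is Cohen--Macaulay.

Now take $Z$ to be a component of the singular locus of $R_D$. Lemma~\ref{lem:reduced}\eqref{it:sum} shows that $D_t$ is non-reduced for every $t\in Z$. Thus \eqref{eq:main} shows that $Z$ has codimension at least three in $R_D$. By Serre's criterion, $R_D$ is normal. The henselization of a normal local ring is a domain, so the germ of $R_D$ at $0$ is irreducible. Being connected and normal, our representative of the germ is irreducible too.

\emph{Proof of \eqref{it:general}.} Apply \eqref{eq:main} with $Z=R_D$. The left hand side equals $c$. Hence, for general $t$, the divisor $D_t$ is reduced with $m=1$, and $w(t)=w(D_t)$. The first conclusion says that $D_t$ is a smooth rational curve. The second says that $X_t$ contains no other complete curve, since any such curve would contribute positively to $w(t)$.

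\emph{Proof of \eqref{it:components}.} The germs $R_D$ are irreducible, and they cover $\Delta$ by Lemma~\ref{lem:cover}. It remains to show that an inclusion of germs $R_D\subseteq R_{D'}$ forces $D=D'$.

Since $R_D$ is reduced, such an inclusion holds scheme-theoretically. Near $0$, the scheme $R_D$ therefore carries both families $D_t$ and $D'_t$. For general $t\in R_D$, part \eqref{it:general} shows that $D'_t=nD_t$ for some $n\geq1$. Writing $b=-D^2\geq2$, we have
\[
1=\chi(\OO_{nD_t})=n+\frac{bn(n-1)}{2},
\]
so $n=1$. Thus the two classifying morphisms from $R_D$ to $\Hilb(\XX/R)$ agree on a dense set of points. The source is reduced and the target is separated, so they agree at $0$. This gives $D=D'$.
\end{proof}

We finish by showing that singularities in codimension three do occur.

\begin{eg}\label{eg:sharp}
Consider a singularity whose graph consists of a $(-3)$-curve $E_0$ meeting four disjoint $(-2)$-curves $E_1,\dots,E_4$. Its fundamental cycle is
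\[
D=2E_0+E_1+E_2+E_3+E_4.
\]
We have $D\cdot E_0=-2$, $D^2=-4$ and $\chi(\OO_D)=1$. So the singularity is rational, and $R_D$ has codimension three in $R$.

By Lemma~\ref{lem:reduced}\eqref{it:each}, the germ $N=R_{E_0}\cap\dots\cap R_{E_4}$ is smooth of codimension six in $R$. Adding the families of curves over $N$, with the coefficients of $D$, shows that $N\subseteq R_D$.

Let $t\in N$, and let $C\subseteq X_t$ be the deformation of $E_0$. A local equation of $D_t$ vanishes to second order along $C$. Hence the composition
\[
\Theta_{X_t}\to\OO_{D_t}(D_t)\to\OO_C(D_t)\cong\OO_{\PP^1}(-2)
\]
is zero. On the other hand, the second map induces a surjection onto $H^1(\OO_{\PP^1}(-2))\neq0$. Therefore $\kappa_{D_t}$ is not surjective, and the tangent space of $R_D$ at $t$ has codimension at most two in $T_tR$. Thus $R_D$ is singular along $N$, which has codimension exactly three in $R_D$.
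\end{eg}

\begin{thebibliography}{Wah79}

\bibitem[Art66]{Art66}
M.~Artin, \emph{On isolated rational singularities of surfaces}, Amer. J. Math. \textbf{88} (1966), 129--136.

\bibitem[Art69]{Art69}
M.~Artin, \emph{Algebraization of formal moduli. I}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, 21--71.

\bibitem[Art74]{Art74}
M.~Artin, \emph{Algebraic construction of Brieskorn's resolutions}, J. Algebra \textbf{29} (1974), 330--348.

\bibitem[Bri71]{Bri71}
E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome~2, Gauthier-Villars, 1971, 279--284.

\bibitem[CS92]{CS92}
J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser. A \textbf{436} (1992), 55--68.

\bibitem[IM18]{IM18}
A.~Issa and D.~McCoy, \emph{The realization problem for non-integer Seifert fibered surgeries}, arXiv:1810.01563.

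\bibitem[Kar83]{Kar83}
U.~Karras, \emph{Normally flat deformations of rational and minimally elliptic singularities}, Singularities, Part~1 (Arcata, 1981), Proc. Sympos. Pure Math. \textbf{40}, Amer. Math. Soc., 1983, 619--639.

\bibitem[Kol96]{Kol96}
J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem[Lau79]{Lau79}
H.~B. Laufer, \emph{Ambient deformations for exceptional sets in two-manifolds}, Invent. Math. \textbf{55} (1979), 1--36.

\bibitem[Ser06]{Ser06}
E.~Sernesi, \emph{Deformations of algebraic schemes}, Springer, 2006.

\bibitem[Tyu70]{Tyu70}
G.~N. Tyurina, \emph{Resolution of singularities of flat deformations of rational double points}, Funct. Anal. Appl. \textbf{4} (1970), 68--73.

\bibitem[Wah79]{Wah79}
J.~Wahl, \emph{Simultaneous resolution and discriminantal loci}, Duke Math. J. \textbf{46} (1979), 341--375.

\end{thebibliography}

\end{document}
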